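\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\pa}{\partial}
\newcommand{\cSigma}{\overline{\Sigma}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Str}{\operatorname{Str}}
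\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\df}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Index formul\ae{} by capping off the cusps]{Index formul\ae{} for parabolic
vector bundles by capping off the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Albin--Rochon index formul\ae{} for families of
$\db$-operators on the moduli space of stable parabolic vector bundles, including
the identity of differential forms for the endomorphism bundle. We cap off each
cusp by a copy of the complex plane carrying an invertible operator, and compare
heat kernels. The contribution of a cusp is then minus the Atiyah--Singer integral
of its cap. The proof uses no pseudodifferential calculus, eta forms or
renormalized traces.
\end{abstract}

\maketitle

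\section*{Introduction}

On a non-compact manifold, the index of a Dirac type operator typically differs
from the Atiyah--Singer integral by a correction coming from infinity. There are
two classical ways of dealing with this correction. One can analyze a model
operator at infinity, as Atiyah, Patodi and Singer did \cite{APS}. This leads to
eta invariants and, for families, to eta forms. Or one can follow Gromov and Lawson
\cite{GL} and compare the operator with a second one that agrees with it at
infinity, so that the two corrections cancel. The second method only gives a
difference of indices, but that is enough when the index of the second operator is
obvious.

The manifold considered here is a punctured Riemann surface $\Sigma$ with its
hyperbolic metric. If $\cN$ is a moduli space of stable parabolic vector bundles of
parabolic degree zero, a universal bundle $E\to\Sigma\times\cN$ and its
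endomorphism bundle $\cE$ define families of operators $\db_E$ and $\db_\cE$.
Takhtajan and Zograf \cite{TZ} computed the curvature of the determinant line
bundle of $\db_\cE$ using the Selberg zeta function, and found a contribution from
the cusps. Tian \cite{Tian} later obtained their result using M\"uller's relative
determinants \cite{Muller}. Both works concern degree two.

The whole Chern character was computed by Albin and Rochon
\cite[Theorems 4.2 and 4.4]{AR}, in cohomology for $\db_E$ and at the level of
forms for $\db_\cE$. They follow the first method. Their proof rests on their
extension to families \cite{AR1} of Vaillant's index theorem \cite{Vaillant}, and
hence on his constructions of the resolvent and the heat kernel on manifolds with
corners. It is completed by the computation of a vertical and a horizontal eta form.

In this paper we prove both formul\ae{} by the second method. In a cusp, $E$ and
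$\cE$ are, up to a rapidly decreasing error, sums of products $\cL_\kappa\boxtimes W$,
where $W$ is a bundle on $\cN$ and $\cL_\kappa$ is the flat line bundle with
holonomy $e^{2\pi i\kappa}$, $0\le\kappa<1$. We regard the cusp as the end of the
complex plane and extend $\cL_\kappa$ over the plane. By the Liouville property of
entire functions, the $\db$-operator of the extension is invertible. By
Gauss--Bonnet, its Atiyah--Singer integral is $\kappa-\frac12$. So the summand
should contribute
\[
  \left(\tfrac12-\kappa\right)\Ch(W),
\]
and this one expression accounts for both eta forms. To justify the comparison at
the level of forms, we need one estimate on the difference of the two heat kernels
(lemma~\ref{compare}). It follows from Duhamel's formula.

The results are theorem~\ref{thmE} and theorem~\ref{thmEnd}. They depend on the
direction in which the parabolic generators turn around the punctures, and we treat
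both directions. The formul\ae{} printed in \cite{AR} hold for one of them; for the
other, a sign must be changed (remark~\ref{signs}). We do not discuss the
applications to Quillen metrics given in \cite[\S5]{AR}.

Several of our tools are borrowed. Heat kernel proofs of relative index theorems
go back to \cite{Donnelly,BMS,Bunke}. On surfaces with cusps, Finski \cite{Finski}
regularizes heat traces by subtracting those of a model surface, the
thrice-punctured sphere. Conjugation by weights is the method of Combes and Thomas
\cite{CT}. The treatment of time as a base variable, and the algebra of the large
time limit, come from \cite[Chapters 9 and 10]{BGV}. What we add is the invertible
cap and a short way of taking both time limits in the presence of cusps. The only
index theorems we quote are for closed surfaces: Bismut's local theorem and, when
$\cN$ is the Jacobian, the Atiyah--Singer theorem for families.

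The paper is organized as follows. In \S\ref{sec1} we describe $E$ and $\cE$ in the
cusps. In \S\ref{sec2} we show that the operators are Fredholm and construct the
cap. In \S\ref{sec3} we compare heat kernels, and in \S\ref{sec4} we deduce the
index formul\ae. Appendix~\ref{app} checks that the usual short time expansion
deteriorates at most polynomially in a cusp.

\section{Parabolic vector bundles and cusp families}\label{sec1}

Let $Z$ be the quotient of $\{z=x+iy\mid y\ge2\}$ by $z\mapsto z+1$, with the metric
$(dx^2+dy^2)/y^2$. A \textbf{surface with cusps} is a Riemann surface $\Sigma$,
possibly disconnected, with a conformal metric $g_\Sigma$, which is the union of a
compact piece and finitely many copies $Z_1,\dots,Z_n$ of $Z$. We extend $y$ to a
smooth function on $\Sigma$ with $1\le y\le2$ on the compact piece. For
$\kappa\in\bbR$, let $\cL_\kappa\to Z$ be the flat Hermitian line bundle whose
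sections are the functions satisfying
\[
  u(z+1)=e^{2\pi i\kappa}u(z).
\]
It depends only on the fractional part $\{\kappa\}\in[0,1)$.

Our objects will depend on a point $b$ of a manifold $B$. \emph{All estimates are
locally uniform in $b$ and are asserted for each derivative in $b$}, with constants
that may depend on the derivative. A tensor on $\Sigma$ is called \textbf{bounded}
if its covariant derivatives of every order $\ge 0$ are $O(1)$, and \textbf{rapidly
decreasing} if they are $O(y^{-q})$ for every $q$. For instance, $d\log y$ is bounded.

\begin{definition}\label{family}
A \textbf{cusp family} is a Hermitian vector bundle $V\to\Sigma\times B$ with a
unitary connection $\nabla^V$ such that, over each $Z_i\times B$,
\[
  V=\bigoplus_j\cL_{\kappa_{ij}}\boxtimes V_{ij},\qquad
  \nabla^V=\nabla^{\mathrm{prod}}+a .
\]
Here the $V_{ij}\to B$ are Hermitian bundles with unitary connections,
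$\nabla^{\mathrm{prod}}$ is the product connection, and $a$ is a rapidly decreasing
$\End(V)$-valued one-form with components only along $B$.
\end{definition}

The examples of interest arise as follows. Let
$\Sigma=\cSigma\setminus\{p_1,\dots,p_n\}=\Gamma\backslash\bbH$ be a hyperbolic
surface of finite area, and let $S_1,\dots,S_n$ be the parabolic generators of
$\Gamma$. In the coordinate of the $i$th cusp,
\begin{equation}\label{eps}
  S_i(z)=z+\epsilon_i,\qquad \epsilon_i=\pm1 .
\end{equation}
Fix weights $0\le\alpha_1(p_i)<\dots<\alpha_{r_i}(p_i)<1$ and multiplicities. By the
Mehta--Seshadri correspondence \cite{MS}, we may define $\cN$ as the space of
conjugacy classes of irreducible representations $\rho:\Gamma\to\operatorname{U}(k)$
such that $\rho(S_i)$ has the eigenvalues $e^{2\pi i\alpha_j(p_i)}$ with the given
multiplicities. Sections of the flat bundle $E_\rho$ are functions on $\bbH$ with
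$u(\gamma z)=\rho(\gamma)u(z)$. Tangent vectors at $[\rho]$ correspond to square
integrable harmonic $(0,1)$-forms $\nu$ with values in $\End(E_\rho)$.

As in \cite[\S3]{AR}, we replace $\cN$ by an open subset if necessary and fix a
universal bundle $E\to\Sigma\times\cN$ with its Chern connection $\nabla^E$. This
connection is unitary and restricts to the flat connection on each $E_\rho$. Its
horizontal part is obtained by differentiating the maps which conjugate the
$\db$-operators of nearby points to $\db+\nu$, so that $\nabla_\nu\db_E=\nu$ and
$\nabla_{\bar\nu}\db_E=0$. In other words, the curvature, contracted with a real
tangent vector to $\cN$ and restricted to $\Sigma$, is the square integrable
harmonic form $\nu-\nu^*$. These properties are all that we use. Let $E_{ij}\to\cN$
be the eigenbundle of $\rho(S_i)$ for the eigenvalue $e^{2\pi i\alpha_j(p_i)}$.

\begin{lemma}\label{universal}
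The bundles $E$ and $\cE=\End(E)$ are cusp families. Their summands over $Z_i$ are,
respectively,
\[
  \cL_{\epsilon_i\alpha_j(p_i)}\boxtimes E_{ij}\qquad\text{and}\qquad
  \cL_{\epsilon_i(\alpha_j(p_i)-\alpha_l(p_i))}\boxtimes(E_{ij}\otimes E_{il}^*),
\]
where $E_{ij}$ carries the limit of $\nabla^E$ at the cusp.
\end{lemma}

\begin{proof}
Lift $E$ from $Z_i$ to the half-plane and trivialize it along the half-plane by
parallel transport. This gives the splitting, with the required connection along
$Z_i$. Along $\cN$ the connection is $\nabla^0+\theta(z)$, where $\nabla^0$ is any
unitary connection on $\bigoplus_jE_{ij}$ preserving the summands. The mixed
curvature is the differential of $\theta$ in $z$, so $\theta$ is harmonic in $z$ with
finite Dirichlet integral over $Z_i$. Its $(j,l)$ block therefore has an expansion
\begin{equation}\label{fourier}
  \theta_0(b)+\sum_{\lambda\ne0}\theta_\lambda(b)\,e^{i\lambda x-|\lambda|y},\qquad
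  \lambda\in2\pi\bigl(\epsilon_i(\alpha_j(p_i)-\alpha_l(p_i))+\bbZ\bigr),
\end{equation}
with a constant term only if $j=l$. The frequencies do not depend on $b$, and the
coefficients are determined by the restriction of the smooth form $\theta$ to $y=2$.
Hence the sum over $\lambda\ne0$ decays exponentially with all its derivatives. Take
it as $a$, and give $\bigoplus_jE_{ij}$ the connection $\nabla^0+\theta_0$. The
statement for $\cE=E\otimes E^*$ follows.
\end{proof}

\section{The $\db$-operator on a cusp and on its cap}\label{sec2}

Let $V$ be a cusp family and let $D=\sqrt2(\db_V+\db_V^*)$ be the family of Dirac
operators on $(\Lambda^{0,0}_\Sigma\oplus\Lambda^{0,1}_\Sigma)\otimes V$. Write
$\nabla$ for the part of $\nabla^V$ along $B$. Near a point $b_0\in B$ we trivialize
$V$ along $B$ by radial parallel transport, using a unitary connection equal to
$\nabla^{\mathrm{prod}}$ on the cusps. Then $D_b-D_{b_0}$ is a compactly supported
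endomorphism, and $\nabla$ is $d$ plus a bounded one-form.

Since $\Sigma$ is complete, all powers of $D$ are essentially self-adjoint on
compactly supported sections \cite{Chernoff}. For $m\in\bbZ$, let $H^m$ be the
Sobolev space with norm $\|(1+D_{b_0}^2)^{m/2}u\|$. The curvatures are bounded, so
for $m\ge0$ the Bochner formula shows that this norm is equivalent to the sum of the
$L^2$ norms of the covariant derivatives of order at most $m$. Thus a differential
operator of order $r$ with bounded coefficients maps $H^m$ to $H^{m-r}$.

A unit disc in $\bbH$ centered at height $y$ covers each point of the cusp at most
$Cy$ times. The Sobolev inequality on that disc gives the first of the estimates
\begin{equation}\label{sobolev}
  |u(z)|\le Cy(z)^{\frac12}\|u\|_{H^2},\qquad
  |K(z,w)|\le Cy(z)^{\frac12}y(w)^{\frac12}\|K\|_{H^{-2}\to H^2},
\end{equation}
and the second, for the Schwartz kernel of an operator $K$, follows by duality.

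\begin{proposition}\label{fredholm}
The operator $D:H^1\to L^2$ is Fredholm.
\end{proposition}

\begin{proof}
In a cusp, decompose into Fourier modes $e^{i\lambda x}$ with
$\lambda\in2\pi(\kappa_{ij}+\bbZ)$. For $u=f(y)e^{i\lambda x}$ and
$v=2^{-1/2}f(y)e^{i\lambda x}d\bar z$, with $f$ compactly supported,
\begin{align*}
  \|u\|^2&=\int y^{-2}|f|^2dy,&\|Du\|^2&=\int\bigl(|f'|^2+\lambda^2|f|^2\bigr)dy,\\
  \|v\|^2&=\int|f|^2dy,&
  \|Dv\|^2&=\int\bigl(y^2|f'|^2+(\lambda^2y^2+2\lambda y)|f|^2\bigr)dy .
\end{align*}
The non-zero frequencies stay away from $0$, so $\lambda^2y^2+2\lambda y\ge0$ for all
of them once $y$ is large. Hardy's inequalities
$\int|f'|^2\ge\frac14\int y^{-2}|f|^2$ and $\int y^2|f'|^2\ge\frac14\int|f|^2$ then
give $\|Du\|\ge\frac12\|u\|$ for every section $u$ supported high in the cusps. Using
a cutoff function, we get $\|u\|_{H^1}\le C(\|Du\|+\|u\|_{L^2(\Sigma_0)})$ for all
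$u\in H^1$ and some compact set $\Sigma_0$. By Rellich's lemma, the self-adjoint
operator $D$ has finite-dimensional kernel and closed range.
\end{proof}

We now construct the cap. The coordinate $w=e^{-2\pi iz}$ identifies $Z$ with the
exterior of a disc in $\bbC$. Extend the metric of $Z$ to a conformal metric on
$\bbC$. For $0\le\kappa<1$, the section $e=e^{2\pi i(\kappa-1)z}$ is a holomorphic
frame of $\cL_\kappa$ with $|e|=|w|^{1-\kappa}$. Extending $|e|$ to a smooth positive
function on $\bbC$, we extend $\cL_\kappa$ to a Hermitian holomorphic line bundle
$\cL'_\kappa\to\bbC$ with frame $e$. We give it its Chern connection. Characteristic
forms are normalized by $\Ch=\tr\exp(\frac{i}{2\pi}R)$, where $R$ is the curvature,
and on a surface $\Td=1+\frac12c_1$.

\begin{lemma}\label{cap}
The Dirac operator of $\cL'_\kappa$ is invertible, and
\[
  \int_\bbC\Td(\bbC)\Ch(\cL'_\kappa)=\kappa-\tfrac12 .
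\]
\end{lemma}

\begin{proof}
Solutions of $\db u=0$ and $\db^*v=0$ have the form $u=fe$ and
$v=\bar f|e|^{-2}e\,d\bar w$ with $f$ entire. Up to constants, their squared norms
over $Z$ are the Lebesgue integrals of
\[
  |f|^2|w|^{-2\kappa}(\log|w|)^{-2}\qquad\text{and}\qquad|f|^2|w|^{2\kappa-2}.
\]
The mean of $|f|^2$ over $|w|=r$ is non-decreasing in $r$. So if $f\ne0$, the first
integral diverges because $\kappa<1$, and the second because $\kappa\ge0$. By
proposition~\ref{fredholm} the operator is invertible. Since the total geodesic
curvature of a horocycle tends to zero in the cusp, Gauss--Bonnet gives
$\int c_1(T\bbC)=\chi(\bbC)=1$. Stokes' theorem gives
$\int c_1(\cL'_\kappa)=\frac{i}{2\pi}\int\db\pa\log|e|^2=\kappa-1$.
\end{proof}

Let $\Sigma'$ consist of $n$ copies of $\bbC$, and let $V'\to\Sigma'\times B$ be
$\bigoplus_j\cL'_{\{\kappa_{ij}\}}\boxtimes V_{ij}$ on the $i$th copy, with the product
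connection. This is a cusp family with the same cusps as $V$ and with $a=0$. We mark
its objects with a prime. If $\pi_*$ denotes integration over the surface,
lemma~\ref{cap} says that $D'$ is invertible and that
\begin{equation}\label{capintegral}
  \pi_*\bigl(\Td(\Sigma')\Ch(V')\bigr)
  =-\sum_{i,j}\left(\tfrac12-\{\kappa_{ij}\}\right)\Ch(V_{ij}).
\end{equation}

\section{Comparison of the heat kernels}\label{sec3}

The fibration $\Sigma\times B\to B$ is a product, so the rescaled Bismut
superconnection is $\bbA_t=\sqrt t\,D+\nabla$. To handle its Chern character and the
transgression together, consider $\bbB=\bbA_t+dt\,\pa_t$ on $B\times\bbR^+$. Put
$\tau=dt/t$, and let $\delta_t$ multiply forms of degree $p$ on $B\times\bbR^+$ by
$t^{-p/2}$. Then $\bbB^2=\bbA_t^2+dt\,\pa_t\bbA_t$, and so
\begin{equation}\label{F}
\begin{gathered}
  e^{-\bbB^2}=\delta_t\,e^{-t\cF},\qquad \cF=D^2+\cF_1+\cF_2,\\
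  \cF_1=[\nabla,D]+\tfrac12\tau D,\qquad\cF_2=\nabla^2 .
\end{gathered}
\end{equation}
Brackets are supercommutators. The terms $[\nabla,D]$ and $\nabla^2$ are bounded
endomorphisms, built from the curvature of $V$. In the cusps $D=D'$, and $\cF-\cF'$
is rapidly decreasing.

\begin{lemma}\label{weights}
For $q\in\bbR$, $m\in\bbZ$ and integers $r\ge0$,
\[
  \|e^{-t\cF}\|_{y^qH^m\to y^qH^{m+r}}\le Ct^{-r/2}e^{Ct},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
Put $\Delta=1+D_{b_0}^2$. As $d\log y$ is bounded, $y^{-q}\cF y^q=\Delta+Q$, where $Q$
and its derivatives in $b$ are first order operators with bounded coefficients. We
have $\|e^{-t\Delta}\|_{H^m\to H^{m+1}}\le t^{-1/2}$. So for $r=0,1$, the $j$th term of
the series
\[
  e^{-t(\Delta+Q)}=\sum_{j\ge0}(-1)^j\int_{t_0+\dots+t_j=t}
  e^{-t_0\Delta}Qe^{-t_1\Delta}\cdots Qe^{-t_j\Delta}
\]
has norm at most $C^{j+1}t^{(j-r)/2}/\Gamma(1+\frac{j-r}2)$ from $H^m$ to $H^{m+r}$.
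The same holds after differentiating in $b$. Summing gives the claim for $r\le1$, and
the semigroup property gives it for all $r$. The semigroups so obtained on the nested
spaces $y^qH^m$ agree, by uniqueness for the heat equation.
\end{proof}

\begin{lemma}\label{compare}
Let $X$ be $e^{-t\cF}$ or $e^{-s\cF}De^{-(t-s)\cF}$ with $0\le s\le t$. There is $M$
such that, for every $q\ge 0$,
\[
  |X(z,w)-X'(z,w)|\le C_q\,t^{-M}e^{C_qt}\,y(z)^{-q}y(w)^{-q}
  \quad\text{when }y(z),y(w)\ge4 .
\]
The same holds for each covariant derivative in $z$ and $w$.
\end{lemma}

\begin{proof}
Let $J$ be multiplication by a smooth function of $y$ equal to $0$ for $y\le3$ and to
$1$ for $y\ge4$, regarded as a map from sections on $\Sigma'$ to sections on $\Sigma$.
Write $\df X=XJ-JX'$. The difference to be estimated is the kernel of $\df X$. We have
\[
  \df{X_1X_2}=X_1\df{X_2}+\df{X_1}X_2',\qquad
  \df{e^{-t\cF}}=-\int_0^te^{-(t-u)\cF}\df{\cF}\,e^{-u\cF'}du .
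\]
Therefore $\df X$ is a sum of products, or of integrals of products, of the following
factors: at most three heat operators with total time $t$, at most one $D$ or $D'$,
and exactly one of $\df\cF$ and $\df D$. The last two have order at most one and
rapidly decreasing coefficients, so they map $y^qH^m$ to $y^{-q}H^{m-1}$. The other
factors preserve weights, and one of the heat operators has time at least $t/3$. By
lemma~\ref{weights},
\[
  \|\df X\|_{y^qH^{-m}\to y^{-q}H^m}\le C_qt^{-M}e^{C_qt},
\]
where $M$ depends on $m$ but not on $q$. Apply \eqref{sobolev} to $y^q\df Xy^q$ and
its derivatives.
\end{proof}

Write $\str$ for the pointwise supertrace, and
$\Str K=\int_\Sigma\str K(z,z)\,dg_\Sigma$ when the integral converges absolutely.
Lemma~\ref{compare} allows us to define a form on $B\times\bbR^+$ by
\begin{equation}\label{omega}
  \omega=\int_\Sigma\str e^{-\bbB^2}(z,z)\,dg_\Sigma
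        -\int_{\Sigma'}\str e^{-\bbB'^2}(z,z)\,dg_{\Sigma'},
\end{equation}
where in the common cusps we subtract before integrating. On the cap,
\[
  \pa_t\bbA'_t\,e^{-\bbA_t'^2}=\tfrac1{2\sqrt t}\,D'e^{-tD'^2}e^{-\nabla'^2}
\]
exchanges $\Lambda^{0,0}$ and $\Lambda^{0,1}$, so its pointwise supertrace vanishes.
By lemma~\ref{compare} again, the transgression form
\[
  \beta(t)=\Str\bigl(\pa_t\bbA_t\,e^{-\bbA_t^2}\bigr)
\]
is an absolutely convergent integral over $\Sigma$. It needs no renormalization.

\begin{lemma}\label{transgression}
We have $\omega=\omega_0(t)-dt\wedge\beta(t)$, where $\omega_0(t)$ is a form on $B$, and
\[
  \omega_0(t_2)-\omega_0(t_1)=-d\int_{t_1}^{t_2}\beta(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $\chi=\psi(\log y-T)$ on both surfaces, where $T$ is large, $\psi=1$ on
$(-\infty,0]$ and $\psi=0$ on $[1,\infty)$. For a differential operator $Q$ on $\Sigma$
and a smooth kernel $K$, integration by parts gives
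$\Str(\chi[Q,K])=-\Str([Q,\chi]K)$. By Duhamel's formula, $[\bbB,e^{-\bbB^2}]=0$ and
\[
  e^{-\bbB^2}=e^{-\bbA_t^2}-dt\int_0^1X_\sigma\,d\sigma,\qquad
  X_\sigma=e^{-\sigma\bbA_t^2}\,\pa_t\bbA_t\,e^{-(1-\sigma)\bbA_t^2}.
\]
Also $\pa_\sigma X_\sigma=-[\bbA_t^2,X_\sigma]$. Hence
\begin{align*}
  \pa_\sigma\Str(\chi X_\sigma)&=t\Str\bigl([D^2,\chi]X_\sigma\bigr),\\
  (d+dt\,\pa_t)\Str(\chi e^{-\bbB^2})&=\sqrt t\,\Str\bigl([D,\chi]e^{-\bbB^2}\bigr).
\end{align*}
Subtract the same identities on $\Sigma'$ and let $T\to\infty$. The commutators with
$\chi$ have uniformly bounded coefficients supported in $y\ge e^T$, so the right hand
sides tend to zero by lemma~\ref{compare}. The first identity shows that the relative
supertrace of $X_\sigma$ does not depend on $\sigma$, and so equals $\beta(t)$. The $dt$
component of the second, integrated over $[t_1,t_2]$, gives the formula.
\end{proof}

\section{The index formul\ae}\label{sec4}

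It remains to let $t$ tend to $0$ and to $\infty$. In each case we combine
lemma~\ref{compare}, which is good in $y$ and poor in $t$, with an estimate that is good
in $t$ and poor in $y$. Let $N$ be the operator multiplying a form by its degree along
$B$. Define $I(z)$ by letting $I\,dg_\Sigma$ be the part of degree two along $\Sigma$ of
$(2\pi i)^{N/2}\Td(\Sigma)\Ch(V)$. It is bounded and has no $\tau$ component.

\begin{lemma}\label{small}
As $t\to0$,
\[
  \omega_0(t)\to\int_\Sigma I\,dg_\Sigma-\int_{\Sigma'}I'\,dg_{\Sigma'},\qquad
  t\beta(t)=O(t^{1/4}).
\]
\end{lemma}

\begin{proof}
Put $h_t(z)=\str e^{-\bbB^2}(z,z)-I(z)$, and take $t\le1$. By the local index theorem,
in the form of proposition~\ref{local} below,
\[
  |h_t|+|h_t'|\le Cy^At^{1/2}
\]
for some $A$. This handles the region $y\le4$. For $y\ge4$, lemma~\ref{compare} and the
rapid decrease of $I-I'$ give
\[
  |h_t-h'_t|\le C_qt^{-M}y^{-q},
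\]
with $M$ independent of $q$. Take the geometric mean of these two bounds with weights
$1-\vartheta$ and $\vartheta$, where $\vartheta=1/(4M+2)$ and $q=A/\vartheta$. This gives
$|h_t-h'_t|\le Ct^{1/4}$. The cusps have finite area, so
$\omega=\int I-\int I'+O(t^{1/4})$. Finally, $\omega=\omega_0-\tau\wedge t\beta$.
\end{proof}

Assume now that $\dim\ker D$ is locally constant. By proposition~\ref{fredholm},
locally on $B$ there is $c>0$ such that the spectrum of $D^2$ lies in
$\{0\}\cup[2c,\infty)$ and that of $D'^2$ lies in $[2c,\infty)$. The orthogonal
projection $P$ onto $\ker D$ is then smooth in $b$, and $P\nabla P$ is the induced
connection on $\ker D=\ker\db_V\oplus\ker\db_V^*$.

\begin{lemma}\label{large}
As $t\to\infty$,
\[
  \omega_0(t)\to\Str\bigl(Pe^{-(P\nabla P)^2}\bigr),\qquad t\beta(t)=O(t^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $R=(\lambda-D^2)^{-1}$. Since $\cF_1+\cF_2$ has positive form degree,
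\begin{equation}\label{neumann}
  (\lambda-\cF)^{-1}=\sum_{j\ge0}R\bigl((\cF_1+\cF_2)R\bigr)^j
\end{equation}
is a finite sum. So $e^{-t\cF}$ is the sum of the Cauchy integrals of
$e^{-t\lambda}(\lambda-\cF)^{-1}$ over the circle $|\lambda|=c$ and over the pair of rays
$c+e^{\pm i\pi/4}\bbR^+$. These are $\Pi e^{-t\cF}$ and $(1-\Pi)e^{-t\cF}$, where $\Pi$ is
the spectral projection of $\cF$ at $0$. On the cap, $\Pi'=0$.

On the rays, \eqref{neumann} is uniformly bounded on $H^2$. So $(1-\Pi)e^{-t\cF}$ has
norm $O(e^{-ct})$ on $H^2$ for $t\ge\frac12$. Composing with
$e^{-\cF/2}:H^{-2}\to H^2$ and using \eqref{sobolev}, we find
\begin{equation}\label{gap}
  \bigl|\bigl((1-\Pi)e^{-t\cF}\bigr)(z,z)\bigr|\le Cye^{-ct},\qquad
  \bigl|e^{-t\cF'}(z,z)\bigr|\le Cye^{-ct},\qquad t\ge1 .
\end{equation}

The integral over the circle is a residue. Near $0$ we have
$R=\lambda^{-1}P-G+O(\lambda)$, where $G=D^{-2}(1-P)$. Only terms of \eqref{neumann}
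containing $P$ have a pole. So $\Pi$ and $\Pi\cF$ have finite rank and are smooth in $b$
in trace norm, and $\Pi$ is $P$ plus terms of positive degree. From $DP=PD=0$ we get
\[
  P\cF_1P=0,\qquad \cF_1P=D\nabla P,\qquad P\cF_1=P\nabla D .
\]
Therefore $\Pi\cF$, the residue of $\lambda(\lambda-\cF)^{-1}$, vanishes in degrees $0$
and $1$. In degree $2$ it equals
\[
  P\cF_2P-P\cF_1G\cF_1P=P\nabla^2P-P\nabla(1-P)\nabla P=(P\nabla P)^2 .
\]
The exponential series of $\Pi\cF$ is thus a finite sum, and in trace norm
\begin{equation}\label{finite}
  \delta_t\bigl(\Pi e^{-t\cF}\bigr)=Pe^{-(P\nabla P)^2}+O(t^{-1/2}).
\end{equation}

Now split the integral \eqref{omega} at the height $Y=4e^{(C_0+1)t}$, where $C_0$ is the
constant of lemma~\ref{compare} for $q=0$. The region $y\ge Y$ has area $n/Y$, so by that
lemma it contributes $O(e^{-t})$. On the region $y\le Y$ we have
$\int y\,dg_\Sigma=O(\log Y)=O(t)$, so the terms \eqref{gap} contribute $O(te^{-ct})$.
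With \eqref{finite}, this leaves
\[
  \omega=\Str\bigl(1_{\{y\le Y\}}Pe^{-(P\nabla P)^2}\bigr)+O(t^{-1/2}).
\]
The first term has no $\tau$ component, and it tends to the stated limit.
\end{proof}

\begin{theorem}\label{general}
Let $V$ be a cusp family with $\dim\ker D$ locally constant. Then
$\int_0^\infty\beta(t)\,dt$ converges to a smooth form on $B$, and
\begin{multline*}
  \Ch(\ker\db_V)-\Ch(\ker\db_V^*)=\pi_*\bigl(\Td(\Sigma)\Ch(V)\bigr)
  +\sum_{i,j}\left(\tfrac12-\{\kappa_{ij}\}\right)\Ch(V_{ij})\\
  -(2\pi i)^{-N/2}\,d\int_0^\infty\Str\bigl(\pa_t\bbA_t\,e^{-\bbA_t^2}\bigr)dt .
\end{multline*}
\end{theorem}

\begin{proof}
By lemma~\ref{small} and lemma~\ref{large}, $\beta$ and its derivatives in $b$ are
integrable at $0$ and at $\infty$. Let $t_1\to0$ and $t_2\to\infty$ in
lemma~\ref{transgression}, apply $(2\pi i)^{-N/2}$, and substitute \eqref{capintegral}.
\end{proof}

We return to the moduli space. For a flat unitary bundle, $2\|\db u\|^2=\|du\|^2$ on
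$H^1$, where $d$ is the flat connection. Since the area is finite, $\ker\db$ is exactly the
space of parallel sections. The index is locally constant, so theorem~\ref{general}
applies whenever this space has constant dimension. We will also use that
\begin{equation}\label{saw}
  \tfrac12-\{x\}=\sign(x)\left(\tfrac12-|x|\right)\qquad\text{for }0<|x|<1 .
\end{equation}

\begin{theorem}\label{thmE}
In de Rham cohomology, the index of the family $\db_E$ has Chern character
\[
  \pi_*\bigl(\Td(\Sigma)\Ch(E)\bigr)
  +\sum_{i=1}^n\epsilon_i\sum_{\alpha_j(p_i)>0}\left(\tfrac12-\alpha_j(p_i)\right)\Ch(E_{ij})
  +\frac12\sum_{\alpha_1(p_i)=0}\Ch(E_{i1}).
\]
\end{theorem}

\begin{proof}
An irreducible representation has no invariant vector unless it is the trivial
character. So $\ker\db_E=0$ unless $k=1$ and all weights vanish. Outside that case, the
result follows from theorem~\ref{general}, lemma~\ref{universal} and \eqref{saw}.

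In the remaining case $\cN$ is the Jacobian of $\cSigma$, or an open subset of it, and the
kernel can jump. By \eqref{fourier}, $E$ and its connection extend smoothly to a bundle
$\overline E\to\cSigma\times\cN$ which restricts to $E_{i1}$ over $p_i$. On compactly
supported sections over $\Sigma$, the graph norm of $\db_E$ is equivalent to the norm of
$H^1(\cSigma;\overline E)$, by Hardy's inequality. These sections are dense in
$H^1(\cSigma;\overline E)$ because points have zero capacity. The $L^2$ norm of one-forms
is conformally invariant. So $\db_E$ and $\db_{\overline E}$ are the same family of
Fredholm operators, and by \cite{AS} the Chern character of the index is
$\pi_*(\Td(\cSigma)\Ch(\overline E))$. This differs from $\pi_*(\Td(\Sigma)\Ch(E))$ by
\[
  \frac12\int_{z\in\Sigma}\bigl(c_1(T\cSigma)-c_1(T\Sigma)\bigr)\,
  \Ch\bigl(\overline E|_{\{z\}\times\cN}\bigr).
\]
The class of the last factor does not depend on $z\in\cSigma$, and
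$\chi(\cSigma)-\chi(\Sigma)=n$. So the difference is cohomologous to
$\frac12\sum_i\Ch(E_{i1})$.
\end{proof}

\begin{theorem}\label{thmEnd}
Let $\bbA_t$ be the rescaled Bismut superconnection of $\db_\cE$, and put
\[
  \mu^i_{jl}=\sign\bigl(\alpha_j(p_i)-\alpha_l(p_i)\bigr)
  \left(\tfrac12-|\alpha_j(p_i)-\alpha_l(p_i)|\right).
\]
Then the following is an identity of differential forms on $\cN$:
\begin{align*}
  1-\Ch(\ker\db_\cE^*)={}&\pi_*\bigl(\Td(\Sigma)\Ch(\cE)\bigr)
  +\sum_{i=1}^n\epsilon_i\sum_{j\ne l}\mu^i_{jl}\Ch(E_{ij})\Ch(E_{il}^*)\\
  &+\frac12\sum_{i=1}^n\sum_{l=1}^{r_i}\Ch(E_{il})\Ch(E_{il}^*)\\
  &-(2\pi i)^{-N/2}\,d\int_0^\infty\Str\bigl(\pa_t\bbA_t\,e^{-\bbA_t^2}\bigr)dt .
\end{align*}
\end{theorem}

\begin{proof}
By Schur's lemma, $\ker\db_\cE$ is spanned by $\Id$. This section is also parallel along
$\cN$, so $\Ch(\ker\db_\cE)=1$. Apply theorem~\ref{general}, lemma~\ref{universal} and
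\eqref{saw}.
\end{proof}

\begin{remark}\label{signs}
Both signs in \eqref{eps} are allowed in \cite[\S1]{AR}. For $\epsilon_i=-1$,
theorem~\ref{thmE} and theorem~\ref{thmEnd} are Theorems 4.2 and 4.4 of \cite{AR}. (The
exact term is printed there without the derivative $\pa_t$, which appears in \cite{AR1}.)
For $\epsilon_i=1$, the sign of the terms depending on the weights is opposite to the
printed one. This is the case in which holomorphic sections behave like
$e^{2\pi i\alpha_j(p_i)z}$ in the cusp, as in the description of the parabolic extension
in \cite[\S1]{AR}.

The sign can be checked by hand. On the thrice-punctured sphere, take $k=1$,
$\epsilon_i=1$ and all weights equal to $\frac13$. The kernel is zero. The cokernel is dual
to the space of square integrable holomorphic one-forms with values in $E^*$. A non-zero
such form would have order at least $-\frac13$ at each puncture and total order $-2$,
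which is impossible. So the index is $0$. Theorem~\ref{thmE} gives $-\frac12+\frac12=0$,
whereas the opposite sign would give $-1$.
\end{remark}

\appendix
\section{Short time expansion in a cusp}\label{app}

We use Bismut's local index theorem \cite{Bismut}, \cite[Theorem 10.23]{BGV}. For a
family of Dirac operators on \emph{closed} oriented surfaces, it states that the pointwise
supertrace of the heat kernel of the rescaled Bismut superconnection, times the area form,
converges as $t\to0$. The limit is the part of vertical degree two of the product of the
$\widehat A$-form and the twisting Chern character, normalized by $(2\pi i)^{N/2}$.

As in the proof of \cite[Theorem 10.32]{BGV}, apply this over $B\times\bbR^+_s$ with the
fibre metrics $g_\Sigma/s$ and the pulled-back Clifford connection. The Bismut
superconnection is $\sqrt s\,D+\nabla+ds\,\pa_s$, and its curvature at $s=1$ is $\cF$ with
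$\tau=ds$. All curvature forms are pulled back from $\Sigma\times B$. So when $\Sigma$ is
closed,
\begin{equation}\label{bismut}
  \lim_{t\to0}\delta_t\str e^{-t\cF}(z,z)=I(z).
\end{equation}

\begin{proposition}\label{local}
For a cusp family there is $A$ such that
\[
  \bigl|\str e^{-\bbB^2}(z,z)-I(z)\bigr|\le Cy(z)^At^{1/2},\qquad 0<t\le1 .
\]
\end{proposition}

\begin{proof}
Fix $z$, write $y=y(z)$, and let $r$ be the distance from $z$. For some $c>0$ independent
of $z$, the disc $r\le c/y$ is embedded. On it, the transport equations along geodesics
from $z$ \cite[Theorem 2.26]{BGV} give smooth sections $\Phi_j$, with $\Phi_0(z)=\Id$,
such that
\[
  u_t=\frac{e^{-r^2/4t}}{4\pi t}\sum_{j=0}^\ell t^j\Phi_j\qquad\text{satisfies}\qquad
  (\pa_t+\cF)u_t=\frac{e^{-r^2/4t}}{4\pi t}\,t^\ell\cF\Phi_\ell .
\]
In normal coordinates and a radial frame, the coefficients of $\cF$ and their derivatives
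are bounded independently of $z$. Hence so are the $\Phi_j$. We take $\ell=\dim B+3$.

Let $\psi$ be a cutoff function on the disc, equal to $1$ for $r\le c/2y$, whose
derivatives of order $j$ are $O(y^j)$. On the support of $d\psi$ we have
$e^{-r^2/4t}\le C_m(ty^2)^m$ for every $m$. So $f_t=(\pa_t+\cF)(\psi u_t)$ satisfies
$\|f_t\|_{H^2}\le Cy^{A-1}t^{\ell-2}$ for some $A$. As $t\to0$, $\psi u_t$ tends to the
delta section at $z$, and therefore
\[
  \psi u_t-e^{-t\cF}(\cdot,z)=\int_0^te^{-(t-s)\cF}f_s\,ds .
\]
By lemma~\ref{weights} and \eqref{sobolev},
$|u_t(z)-e^{-t\cF}(z,z)|\le Cy^At^{\ell-1}$. Applying $\delta_t$ costs at most
$t^{-(\dim B+1)/2}$, so
\[
  \str e^{-\bbB^2}(z,z)=\delta_t\str u_t(z)+O(y^At).
\]
The main term is a Laurent polynomial in $\sqrt t$ with bounded coefficients, and these
depend only on the germ of the data at $(z,b)$. Transplant this germ to a closed surface,
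where the same expansion holds. By \eqref{bismut}, the polynomial has no negative powers
and its constant term is $I(z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR1}
P.~Albin and F.~Rochon, \emph{Families index for manifolds with hyperbolic cusp
singularities}, Int. Math. Res. Not. IMRN (2009), 625--697; arXiv:0801.1969.

\bibitem{AR}
P.~Albin and F.~Rochon, \emph{Some index formul\ae{} on the moduli space of stable
parabolic vector bundles}, J. Aust. Math. Soc. \textbf{94} (2013), 1--37;
arXiv:0812.2223. Statements are quoted from the arXiv version.

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian
geometry.~I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators.~IV}, Ann. of Math.
\textbf{93} (1971), 119--138.

\bibitem{BGV}
N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators},
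Springer, Berlin, 1992.

\bibitem{Bismut}
J.-M. Bismut, \emph{The Atiyah--Singer index theorem for families of Dirac operators: two
heat equation proofs}, Invent. Math. \textbf{83} (1986), 91--151.

\bibitem{BMS}
N.~V. Borisov, W.~M\"uller and R.~Schrader, \emph{Relative index theorems and
supersymmetric scattering theory}, Comm. Math. Phys. \textbf{114} (1988), 475--513.

\bibitem{Bunke}
U.~Bunke, \emph{Relative index theory}, J. Funct. Anal. \textbf{105} (1992), 63--76.

\bibitem{Chernoff}
P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic
equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

\bibitem{CT}
J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Donnelly}
H.~Donnelly, \emph{Essential spectrum and heat kernel}, J. Funct. Anal. \textbf{75}
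(1987), 362--381.

\bibitem{Finski}
S.~Finski, \emph{Analytic torsion for surfaces with cusps~I. Compact perturbation theorem
and anomaly formula}, arXiv:1812.10442.

\bibitem{GL}
M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the Dirac operator on
complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

\bibitem{MS}
V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic
structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem{Muller}
W.~M\"uller, \emph{Relative zeta functions, relative determinants and scattering theory},
Comm. Math. Phys. \textbf{192} (1998), 309--347.

\bibitem{TZ}
L.~A. Takhtajan and P.~G. Zograf, \emph{The first Chern form on moduli of parabolic
bundles}, Math. Ann. \textbf{341} (2008), 113--135; arXiv:math/0609739.

\bibitem{Tian}
B.~Tian, \emph{A gauge-theoretic approach to the Chern form of the canonical bundle on the
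moduli space of stable parabolic bundles}, Ph.D. thesis, University of Maryland, 2020.

\bibitem{Vaillant}
B.~Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps},
Ph.D. thesis, Universit\"at Bonn, 2001.

\end{thebibliography}

\end{document}
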